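\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\ord}{ord}

\title[Real zeta functions and weights]
{Real motivic zeta functions and the weights of convenient polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Fichou and Fukui that the real motivic
zeta functions of a singular, convenient, non-degenerate weighted homogeneous
polynomial in three variables determine its weights. The proof works in any
number of variables, so it also yields Campesato's generalization. It consists
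of a translation of jets, a parity count and a lemma on congruences.
\end{abstract}
\maketitle

A polynomial $f$ is weighted homogeneous, with weights $w_1,\dots,w_n$ and
degree $d$, if
$$
f(t^{w_1}x_1,\dots,t^{w_n}x_n)=t^df(x_1,\dots,x_n).
$$
This condition refers to a system of coordinates, and it is a classical problem
to decide whether the singularity of $f$ remembers the weights.

For complex isolated singularities, the weights are analytic invariants by
K.~Saito \cite{Saito}. They are topological invariants in two variables by
E.~Yoshinaga and M.~Suzuki \cite{YS}, and in three by O.~Saeki \cite{Saeki}.
Over the reals, T.~Fukui \cite{Fukui} conjectured their invariance under
blow-analytic equivalence, and O.~M.~Abderrahmane \cite{Ould} treated two
variables.

G.~Fichou and T.~Fukui \cite[Theorem 4.9]{FF} showed that, for convenient
non-degenerate polynomials in three variables, the weights are determined by the
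zeta functions of \cite{Fichou}, and hence by the blow-Nash type. They compute
the zeta functions from the Newton polyhedron, bound the degrees of the
coefficients, and finish with a case analysis and the classification of simple
singularities \cite{simple}. J.-B.~Campesato \cite{C2} removed the restriction on
the number of variables. He applies a Newton polyhedron formula in a completed
equivariant Grothendieck ring, sums over the dual cones, and arrives at a
combinatorial problem like the one he had solved for Brieskorn polynomials in
\cite[\S8]{C1}.

Theorem \ref{main} below contains both results. Its proof uses only the basic
properties of the virtual Poincar\'e polynomial and has three steps. First, we
compare the jets along which $f$ equals $t^k$ with those along which it equals
$0$. A translation of one coefficient matches them, except on a linear subspace,
and leaves a one-term formula for the difference (Proposition \ref{formula}).
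Next, a parity count shows that this difference is non-zero for suitable $k$
(Lemma \ref{parity}). Finally, looking at four consecutive integers shows that
these $k$ suffice to separate two systems of weights (Lemma \ref{arith}). There
is no summation over faces or cones, no asymptotic estimate and no appeal to a
classification.

Several ingredients have precedents. The differences just mentioned are
coefficients of the modified zeta function of S.~Koike and A.~Parusi\'nski
\cite{KP} and of Campesato \cite{C1}. The formula of Proposition \ref{formula} is
a specialization of the one in \cite[\S4]{C2}, and the translation by which we
prove it imitates the usual stationary phase argument for $p$-adic exponential
sums. Choosing an index by the Chinese remainder theorem and examining its
neighbours is an idea from \cite[\S8]{C1}. Our contribution is the direct proof of
the formula and the short passage from it to the weights.

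The other principal result of \cite{FF} is the degree bound for arbitrary
non-degenerate polynomials. It is no longer needed for the weights, but for
completeness the independent Section \ref{degrees} proves it by a dimension count.

\medskip
\noindent{\bf Notation:} $\NN^*$ is the set of positive integers,
$\RR^*=\RR\setminus\{0\}$, $\partial_i=\partial/\partial x_i$ and
$\ord 0=\infty$. The number $1$ counts as a power of $2$.

\section{Measure for spaces of jets}

\subsection{Additive invariants}
By C.~McCrory and A.~Parusi\'nski \cite{MP}, every Zariski constructible real set
$X$ has a virtual Poincar\'e polynomial $\beta(X)\in\ZZ[u]$. It is invariant under
biregular isomorphisms, additive on finite constructible partitions and
multiplicative on products. Moreover $\beta(\RR^r)=u^r$ for $r\ge0$, and if
$X\neq\emptyset$ then $\beta(X)$ is non-zero of degree $\dim X$.

The value of $\beta(X)$ at $u=-1$ is the Euler characteristic with compact
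supports $\chi(X)$. The latter is defined for all semialgebraic sets. It is
additive on finite semialgebraic partitions and invariant under semialgebraic
homeomorphisms \cite[Chapter 4]{vdD}.

\subsection{Zeta functions}
Let $J_k\simeq\RR^{nk}$ be the space of $n$-tuples
$\alpha=(\alpha_1,\dots,\alpha_n)$ of real polynomials in $t$ of degree at most
$k$ with $\alpha(0)=0$. The letter $C$ will denote one of the sets $\{0\}$,
$\{1\}$, $\{-1\}$, $\RR^*$, abbreviated in superscripts to $0,+,-,*$. For
$f\in\RR[x_1,\dots,x_n]$ with $f(0)=0$, put
$$
A_k^C=\{\alpha\in J_k: f(\alpha)\equiv ct^k \bmod t^{k+1}
\text{ for some }c\in C\},
\qquad z_k^C=u^{-nk}\beta(A_k^C).
$$
The \textbf{zeta function} of $f$ and its \textbf{zeta functions with sign} are
$$
Z(f)=\sum_{k\ge1}z_k^*T^k,\qquad Z^\pm(f)=\sum_{k\ge1}z_k^\pm T^k.
$$
They are the images under $\beta$ of the series with coefficients in the
Grothendieck ring, so whatever they determine is also determined by those series.

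We have $A_k^*\sqcup A_k^0=A_{k-1}^0\times\RR^n$, whence
$z_k^*=z_{k-1}^0-z_k^0$, with $z_0^0=1$. Thus $Z(f)$ determines all the $z_k^0$.
Set
$$
b_k^C=z_k^C-\beta(C)\,z_k^0 .
$$
Then $Z(f)$ and $Z^+(f)$ together determine all the $b_k^+=z_k^+-z_k^0$, while
knowing $Z(f)$ is equivalent to knowing all the $b_k^*=z_{k-1}^0-uz_k^0$.

\section{Jet spaces and weights}\label{jets}

\subsection{Convenient polynomials}
The Newton polyhedron of $f=\sum c_\nu x^\nu$ is the convex hull of the sets
$\nu+[0,\infty)^n$ with $c_\nu\ne0$. For a face $\gamma$, put
$f_\gamma=\sum_{\nu\in\gamma}c_\nu x^\nu$. One calls $f$ \textbf{non-degenerate}
if, for each compact face $\gamma$, the polynomials
$f_\gamma,\partial_1f_\gamma,\dots,\partial_nf_\gamma$ have no common zero in
$(\RR^*)^n$. By Euler's identity, this means that $f_\gamma$ has no critical point
there. One calls $f$ \textbf{convenient} if it contains a monomial $x_i^{p_i}$
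for each $i$.

In Sections \ref{jets} and \ref{weights}, $f$ is convenient, non-degenerate and
weighted homogeneous. Its weights are $w_i=d/p_i$, so to know them, up to order
and a common factor, it is enough to know the \textbf{exponents} $p_i$. We assume
that $f$ is singular at $0$ and order the variables so that
$$
2\le p_1\le\dots\le p_n.
$$
The singularity assumption is implicit in \cite{FF} and explicit in \cite{C2}. It
is necessary, since $x_1+x_2^p+x_3^p$ becomes $x_1$ after a change of coordinates,
whatever $p$ is.

\begin{lem}\label{isolated}
The origin is the only critical point of $f$ in $\RR^n$.
\end{lem}

\begin{proof}
Let $x\ne0$ be critical, and let $\gamma$ be the face of the simplex
$\{\nu\ge0:\sum\nu_i/p_i=1\}$ on which $\nu_i=0$ whenever $x_i=0$. It is a compact
face of the Newton polyhedron, and $f_\gamma$ is obtained from $f$ by setting the
corresponding variables to zero. Replacing the zero coordinates of $x$ by $1$
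gives a critical point of $f_\gamma$ in $(\RR^*)^n$, a contradiction.
\end{proof}

\subsection{A one-term formula}
For $k\in\NN^*$, define
\begin{gather*}
V_k=\{x\in\RR^n:x_i=0\text{ if }p_i\nmid k\},\qquad
Y_k^C=\{x\in V_k:f(x)\in C\},\\
r(k)=\dim V_k=\#\{i:p_i\mid k\},\qquad
N(k)=\sum_{j=1}^k r(j)=\sum_{i=1}^n\Bigl\lfloor\frac k{p_i}\Bigr\rfloor .
\end{gather*}

\begin{prop}\label{formula}
For all $k\in\NN^*$,
$$
b_k^C=u^{-N(k)}\bigl(\beta(Y_k^C)-\beta(C)\beta(Y_k^0)\bigr).
$$
\end{prop}

\begin{proof}
Filter $J_k=W_1\supset\dots\supset W_k$ by the linear subspaces
$$
W_m=\{\alpha\in J_k:p_i\ord\alpha_i\ge m\text{ for all }i\}.
$$
For $\alpha\in W_m$, write $\alpha_i=t^{m/p_i}\phi_i$ with
$\phi_i\in\RR[t^{1/d}]$, and let $x=\phi(0)$. Thus $x_i$ is the coefficient of
$t^{m/p_i}$ in $\alpha_i$, and $x\in V_m$. Weighted homogeneity gives
\begin{equation}\label{hom}
f(\alpha)=t^mf(\phi),\qquad
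\partial_if(\alpha)=t^{m-m/p_i}\,\partial_if(\phi).
\end{equation}

On $W_k$ we get $f(\alpha)\equiv f(x)t^k \bmod t^{k+1}$. The coefficients of
$t^j$ in $\alpha_i$ with $k/p_i<j\le k$ play no role, so
\begin{equation}\label{deep}
A_k^C\cap W_k\simeq Y_k^C\times\RR^{nk-N(k)}.
\end{equation}

Let $m<k$. On $W_m\setminus W_{m+1}$ we have $x\neq0$. By Lemma \ref{isolated} we
can partition this set according to the first index $i$ with
$\partial_if(x)\ne0$. Let $S$ be a non-empty piece. By \eqref{hom}, $m-m/p_i$ is
the order of a polynomial in $t$, so it is an integer. For $\alpha\in S$ and
$c\in\RR$, define $\tau_c(\alpha)\in J_k$ by adding
$$
\frac{c}{\partial_if(x)}\,t^{k-m+m/p_i}
$$
to $\alpha_i$. This adds $ct^{k-m}/\partial_if(x)$ to $\phi_i$, so it preserves
$x$ and $S$. By \eqref{hom} and Taylor's formula,
$$
f(\tau_c(\alpha))=f(\alpha)+ct^k+(\text{terms of order}>k).
$$
Hence $(\alpha,c)\mapsto\tau_c(\alpha)$ is a biregular isomorphism
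$(A_k^0\cap S)\times C\to A_k^C\cap S$. Its inverse reads off $c$ as the
coefficient of $t^k$ in $f(\alpha)$ and applies $\tau_{-c}$. So the pieces $S$
contribute nothing to $\beta(A_k^C)-\beta(C)\beta(A_k^0)$, and \eqref{deep} gives
the result.
\end{proof}

\begin{lem}\label{parity}
If every exponent dividing $k$ is a power of $2$, then $b_k^+\ne0$.
\end{lem}

\begin{proof}
Let $Y$ be $Y_k^+$ or $Y_k^0\setminus\{0\}$. For each $i$ with $p_i\mid k$,
consider the points of $Y$ whose last non-zero coordinate is $x_i$. They lie in
$V_{p_i}$, because the powers of $2$ are ordered by divisibility. The involution
$x_j\mapsto(-1)^{p_i/p_j}x_j$ of $V_{p_i}$ multiplies $f$ by $(-1)^{p_i}=1$. It
therefore exchanges those of our points with $x_i>0$ and those with $x_i<0$.
Summing over $i$, we see that $\chi(Y)$ is even. So $\chi(Y_k^+)-\chi(Y_k^0)$ is
odd, and $b_k^+\neq0$ by Proposition \ref{formula}.
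\end{proof}

\section{Determination of the weights}\label{weights}

Let $D$ be a positive multiple of $6$. Call $k\in\NN^*$ \textbf{good} if
$\gcd(k,D)$ is a power of $2$.

\begin{lem}\label{arith}
Let $\delta:\NN^*\to\ZZ$ satisfy $\delta(1)=0$, and put
$\Delta(k)=\delta(1)+\dots+\delta(k)$. Suppose that $\delta(k)$ depends only on
$\gcd(k,D)$, and that the same holds for $\Delta(k)$ when $k$ is good. Then
$\delta=0$.
\end{lem}

\begin{proof}
Let $\ell$ run over the odd prime factors of $D$. By the Chinese remainder
theorem, the non-zero residues of $k$ modulo these primes can be replaced by any
other non-zero residues without changing $\gcd(k,D)$.

We first show that $\Delta(k)=0$ for good $k$. Both $\delta$ and $\Delta$ vanish
at $1$, hence at all integers prime to $D$. This settles the case of odd $k$. If
$k$ is even, we may assume $k\equiv1$ modulo every $\ell$. Then $k+1$ is prime to
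$D$, and $\Delta(k)=\Delta(k+1)-\delta(k+1)=0$.

To compute $\delta(k)$ for arbitrary $k$, we may assume $k\equiv0$ or $2$ modulo
each $\ell$. Then $k-1$ is good, so
$$
\delta(k)+\dots+\delta(k+j)=\Delta(k+j)-\Delta(k-1)=0
\quad\text{whenever $k+j$ is good}.
$$
We apply this with $j=0,1,2$ in turn.
\begin{itemize}
\item[(a)] If $k$ is good, then $\delta(k)=0$.
\item[(b)] If $3\mid k$, then $k+1$ is good, being $1$ modulo $3$ and $1$ or $3$
modulo each other $\ell$. So $\delta(k)=-\delta(k+1)=0$ by (a).
\item[(c)] If $3\nmid k$, then $3\mid k+1$. Also $k+2$ is good, being $2$ or $4$
modulo each $\ell$. So $\delta(k)=-\delta(k+1)-\delta(k+2)=0$ by (b) and (a).
\qedhere
\end{itemize}
\end{proof}

\begin{thm}\label{main}
Let $f,g\in\RR[x_1,\dots,x_n]$ be convenient non-degenerate weighted homogeneous
polynomials, singular at the origin. If $Z(f)=Z(g)$ and $Z^+(f)=Z^+(g)$, then $f$
and $g$ have the same exponents, and hence the same weights.
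\end{thm}

\begin{proof}
Let $D$ be a common multiple of $6$ and of all the exponents of $f$ and $g$. Put
$\delta=r_f-r_g$, so that $\delta(1)=0$ and $\Delta=N_f-N_g$. For either
polynomial, $V_k$ depends only on $\gcd(k,D)$. Hence so do $\delta(k)$ and, by
Proposition \ref{formula}, the polynomial $u^{N(k)}b_k^+$. For good $k$ we have
$b_k^+(f)=b_k^+(g)\ne0$ by Lemma \ref{parity}, so that
$$
u^{\Delta(k)}=\frac{u^{N_f(k)}\,b_k^+(f)}{u^{N_g(k)}\,b_k^+(g)}
$$
depends only on $\gcd(k,D)$. Lemma \ref{arith} gives $r_f=r_g$. Thus $f$ and $g$
have equally many exponents dividing $k$, for every $k$. By induction on $k$, they
have equally many exponents equal to $k$.
\end{proof}

Blow-Nash equivalent germs, in the sense of \cite{Fichou}, have the same $Z$ and
$Z^\pm$ \cite[Theorem 4.9]{Fichou}. This gives the geometric form of the theorem.

\begin{cor}
Singular convenient non-degenerate weighted homogeneous polynomials which are
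blow-Nash equivalent have the same weights.
\end{cor}

Apart from the simple singularities, the argument of \cite{FF} uses only the zeta
function without sign. This refinement also follows quickly from Proposition
\ref{formula}, and with no exception.

\begin{prop}\label{three}
For $n=3$, the hypothesis $Z^+(f)=Z^+(g)$ can be dropped from Theorem \ref{main}.
\end{prop}

\begin{proof}
Let $p_i$ and $q_i$ be the exponents of $f$ and $g$, and let $D$ be as above.
Proposition \ref{formula} reads
\begin{equation}\label{naive}
b_k^*=u^{-N(k)}\bigl(u^{r(k)}-u\beta(Y_k^0)\bigr).
\end{equation}
This is $(1-u)u^{-N(k)}$ if $r(k)=0$, and $0$ if $r(k)=1$. Therefore
\begin{itemize}
\item[(i)] $\{r_f(k),r_g(k)\}\neq\{0,1\}$ for all $k$;
\item[(ii)] if $r_f(k)=r_g(k)=0$, then $N_f(k)=N_g(k)$.
\end{itemize}
The order of $Z(f)$ is $p_1$, since no monomial of $f$ has smaller degree and
$(t,0,0)\in A^*_{p_1}$. So $p_1=q_1$, and (ii) at $D+1$ gives
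\begin{equation}\label{sum}
1/p_2+1/p_3=1/q_2+1/q_3.
\end{equation}

If the exponents differ, we may thus assume $p_2<q_2\le q_3<p_3$. By (i) at
$p_2$, we have $p_1\mid p_2$. Hence $k=p_2+1$ satisfies $r_f(k)=0$. Now (ii)
excludes $k<q_2$, and (i) excludes $k=q_2<q_3$. So $q_2=q_3=k$, and \eqref{sum}
becomes $p_3=k+1+2/(k-2)$. It follows that $k$ is $3$ or $4$.

If $k=4$, the exponents are $(3,3,6)$ and $(3,4,4)$, which contradicts (ii) at
$5$. If $k=3$, they are $(2,2,6)$ and $(2,3,3)$. Then $b_2^*(g)=0$, which forces
$\beta(Y_2^0(f))=u$. But $\partial_3f$ vanishes on $x_3=0$, so the quadratic form
$f(x_1,x_2,0)$ has rank two by Lemma \ref{isolated}. Its zero set $Y_2^0(f)$ is a
point or a pair of lines, with $\beta$ equal to $1$ or $2u-1$. This is again a
contradiction.
\end{proof}

\begin{exam}
In five variables the sign is needed. Consider the two polynomials
$\sum x_i^{p_i}$ with exponents $(2,3,3,5,30)$ and $(2,3,5,5,6)$. If $3$ or $5$
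divides $k$, forgetting a variable of that exponent maps $Y_k^0$ bijectively onto
$\RR^{r(k)-1}$. Bijections with Zariski constructible graph preserve $\beta$
\cite{MP2}, so $b_k^*=0$ by \eqref{naive}. If $\gcd(k,30)=2$, then $r(k)=1$ and
again $b_k^*=0$. If $k$ is prime to $30$, then $r(k)=0$, and checking the eight
residues shows that
$$
\lfloor k/3\rfloor+\lfloor k/30\rfloor=\lfloor k/5\rfloor+\lfloor k/6\rfloor .
$$
So the two polynomials have the same $b_k^*$ for all $k$, and hence the same $Z$.
\end{exam}

\section{Bounds for the degrees}\label{degrees}

Here $f\ne0$ is any non-degenerate polynomial with $f(0)=0$, and $C\neq\{0\}$. We
prove the bounds of \cite[Theorem 3.10]{FF}; see \cite{Jaudon} for related bounds
in terms of real log canonical thresholds. Jets are sorted by their orders as in
\cite{FF}, but only dimensions are computed, so no formula for the zeta functions
is required. We agree that $\deg0=\max\emptyset=-\infty$.

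For $a\in(0,\infty)^n$, let $m(a)$ be the minimum of $\langle a,\cdot\rangle$ on
the Newton polyhedron and $\gamma(a)$ the compact face where it is attained. Put
$s(a)=\sum a_i$ and $e(a)=1-s(a)/m(a)$. With $\gamma$ ranging over the compact
faces, set
\begin{gather*}
X_\gamma^C=(\RR^*)^n\cap f_\gamma^{-1}(C),\qquad
X_\gamma^0=(\RR^*)^n\cap f_\gamma^{-1}(0),\\
e_\gamma=\sup\{e(a):\gamma(a)=\gamma\},\qquad
m_\gamma=\min\{m(a):a\in(\NN^*)^n,\ \gamma(a)=\gamma\},\\
e^C=\max\{e_\gamma:X_\gamma^C\ne\emptyset\},\qquad
\mu=\max\{m_\gamma e_\gamma:X_\gamma^0\ne\emptyset\}.
\end{gather*}
Since $X_\gamma^*$ is never empty, $e^*$, $e^\pm$ and $\mu$ are the numbers $e_f$,
$e_f^\pm$ and $e_f^0$ of \cite{FF}. Put $n_C=n-1+\dim C$. Given $k$ and $C$, call
$a\in(\NN^*)^n$ \textbf{admissible} if either $m(a)=k$ and
$X^C_{\gamma(a)}\neq\emptyset$, or $m(a)<k$ and $X^0_{\gamma(a)}\neq\emptyset$.

\begin{lem}\label{dim}
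$\deg z_k^C=n_C-k+\max\{m(a)e(a):a\text{ admissible}\}$.
\end{lem}

\begin{proof}
Take any $l>k$. The jets in $A_k^C\times\RR^{n(l-k)}\subset J_l$ with no zero
component form a dense subset $B$, so $\deg z_k^C=\dim B-nl$. Partition $B$ into
sets $B_a$ according to $a=(\ord\alpha_i)_i\in\{1,\dots,l\}^n$.

Fix $a$ and write $m=m(a)$, $\gamma=\gamma(a)$. The jets of order $a$ in $J_l$ are
given by $\alpha_i=t^{a_i}\sum_j\phi_{ij}t^j$ with
$x=(\phi_{i0})_i\in(\RR^*)^n$. They form a manifold of dimension $nl+n-s(a)$, on
which $f(\alpha)=t^m\sum_jF_jt^j$ with $F_0=f_\gamma(x)$. So $B_a$ is empty unless
$a$ is admissible, in which case it is defined by
$$
F_j=0\quad(0\le j<k-m),\qquad F_{k-m}\in C.
$$
At each $x$, some $\partial_if_\gamma(x)$ is non-zero. Then $x_i$ occurs in
$f_\gamma$, so $a_i\le m$ and $\phi_{i0},\dots,\phi_{i,k-m}$ are among our
coordinates. For $1\le j\le k-m$, the difference
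$F_j-\partial_if_\gamma(x)\phi_{ij}$ involves no $\phi_{ij'}$ with $j'\ge j$. Hence
the conditions can be solved successively, and $(F_0,\dots,F_{k-m})$ is a
submersion. So $B_a$ is non-empty of codimension $k-m+1-\dim C$, that is,
$\dim B_a-nl=n_C-k+m-s(a)$. As $m-s(a)=m\,e(a)$ and $l$ is arbitrary, the lemma
follows.
\end{proof}

\begin{thm}\label{bound}
For all $k\in\NN^*$,
$$
\deg z_k^C\le
\begin{cases}
n_C-k+ke^C&\text{if }e^C\ge0,\\
n_C-k+\max\{ke^C,\mu\}&\text{if }e^C<0.
\end{cases}
$$
If $e^*\ge0$, the bound on $\deg z_k^*$ is attained for infinitely many $k$ if and
only if $e(a)=e^*$ for some $a\in(\NN^*)^n$.
\end{thm}

\begin{proof}
At a point of $X_\gamma^0$ the function $f_\gamma$ changes sign. By weighted
homogeneity, $X_\gamma^0\ne\emptyset$ therefore implies $X_\gamma^C\ne\emptyset$.
So an admissible $a$, with face $\gamma$, satisfies $e(a)\le e_\gamma\le e^C$. If
$m(a)=k$ or $e^C\ge0$, then
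$$
m(a)e(a)\le m(a)e^C\le ke^C,
$$
and equality throughout forces $e(a)=e^C$. Otherwise $e_\gamma<0$ and
$X_\gamma^0\ne\emptyset$, so $m(a)e(a)\le m_\gamma e_\gamma\le\mu$. By Lemma
\ref{dim}, this proves the bounds and the necessity of the criterion. Conversely,
if $e(a)=e^*$ with $a\in(\NN^*)^n$, then for each $j\in\NN^*$ the vector $ja$ is
admissible for $k=jm(a)$ and $C=\RR^*$, and it gives equality.
\end{proof}

\begin{rem}
The criterion stated in \cite[Theorem 3.10]{FF} asks in addition that $a$ generate
a ray of the dual Newton diagram. That condition is sufficient by Theorem
\ref{bound}, but it is not necessary. For $f=x_1^2x_2^2$ the only rays are the two
coordinate half-axes, yet $e(a)=1/2=e^*$ for every $a$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ould} O.~M.~Abderrahmane, \emph{Weighted homogeneous polynomials and
blow-analytic equivalence}, Adv. Stud. Pure Math. 43 (2006), 333--345.

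\bibitem{C1} J.-B.~Campesato, \emph{On a motivic invariant of the arc-analytic
equivalence}, Ann. Inst. Fourier 67 (2017), 143--196.

\bibitem{C2} J.-B.~Campesato, \emph{On the arc-analytic type of some weighted
homogeneous polynomials}, arXiv:1612.08269.

\bibitem{vdD} L.~van den Dries, \emph{Tame topology and o-minimal structures},
Cambridge University Press, 1998.

\bibitem{Fichou} G.~Fichou, \emph{Motivic invariants of arc-symmetric sets and
blow-Nash equivalence}, Compos. Math. 141 (2005), 655--688. Numbering as in
arXiv:math/0304195.

\bibitem{simple} G.~Fichou, \emph{Blow-Nash types of simple singularities},
J. Math. Soc. Japan 60 (2008), 445--470.

\bibitem{FF} G.~Fichou and T.~Fukui, \emph{Motivic invariants of real polynomial
functions and their Newton polyhedrons}, arXiv:1009.1611.

\bibitem{Fukui} T.~Fukui, \emph{Seeking invariants for blow-analytic equivalence},
Compositio Math. 105 (1997), 95--108.

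\bibitem{Jaudon} T.~Jaudon, \emph{Real log canonical thresholds and real log
canonical thresholds with signs}, arXiv:2611.17004.

\bibitem{KP} S.~Koike and A.~Parusi\'nski, \emph{Motivic-type invariants of
blow-analytic equivalence}, Ann. Inst. Fourier 53 (2003), 2061--2104.

\bibitem{MP} C.~McCrory and A.~Parusi\'nski, \emph{Virtual Betti numbers of real
algebraic varieties}, C. R. Math. Acad. Sci. Paris 336 (2003), 763--768.

\bibitem{MP2} C.~McCrory and A.~Parusi\'nski, \emph{The weight filtration for real
algebraic varieties}, in: Topology of stratified spaces, MSRI Publ. 58 (2011),
121--160.

\bibitem{Saeki} O.~Saeki, \emph{Topological invariance of weights for weighted
homogeneous isolated singularities in $\mathbb C^3$}, Proc. Amer. Math. Soc. 103
(1988), 905--909.

\bibitem{Saito} K.~Saito, \emph{Quasihomogene isolierte Singularit\"aten von
Hyperfl\"achen}, Invent. Math. 14 (1971), 123--142.

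\bibitem{YS} E.~Yoshinaga and M.~Suzuki, \emph{Topological types of
quasihomogeneous singularities in $\mathbb C^2$}, Topology 18 (1979), 113--116.

\end{thebibliography}
\end{document}
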